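\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Or{\mathcal{O}}

\begin{document}
\title{Faithfulness of Generalized Lawrence--Krammer Representations: Shephard Groups and Groups of Rank Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Chen attached a generalized Lawrence--Krammer representation to the braid group of every finite pseudo reflection group $G$. We prove that it is faithful for generic parameters when $G$ is irreducible, well generated and contains a pseudo reflection of order at least three. We prove the same for every irreducible $G$ of rank two, which settles Marin's faithfulness conjecture in that rank. The main tool is a shift operator that exists for every $G$. It shows that Hecke algebra representations, and in suitable cases Krammer's original representation, control the kernel.
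\end{abstract}

\section{Introduction}

The Lawrence--Krammer representation (LK representation for short) owes its importance to the theorem of Bigelow [2] and Krammer [14] that it is faithful. Cohen and Wales [5] and Digne [7] extended this theorem to Artin groups of type ADE. Marin [16], [17] described these representations by flat connections and defined such a connection for every finite group generated by complex reflections of order two. He proved that the monodromy is generically faithful in types ADE and for odd dihedral groups, and he conjectured this whenever there is one class of reflections.

Chen [4] extended the connection to all finite pseudo reflection groups, with one parameter for each class of pseudo reflections. He then built his Brauer type algebra $B_G(\Upsilon)$ so that it would contain the resulting representation, as the BMW algebra contains Krammer's. The paper [4] leaves open whether the new representations are faithful. We know of no later result on this for a group with pseudo reflections of order greater than two. Below, ``generic'' means outside a countable union of proper analytic subsets of the parameter space.

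\medskip
\noindent{\bf Theorem 4.1.} {\it Let $G$ be an irreducible finite pseudo reflection group. Suppose that $G$ has rank two, or is one of
$$G(r,1,n)\quad (r\geq 3),\qquad G_{25},\qquad G_{26},\qquad G_{32}.$$
Then the generalized LK representation of the braid group $A_G$ is faithful for generic parameters. One summand, indexed by a single orbit of hyperplanes, is already faithful.}
\medskip

By the Shephard--Todd classification, this covers every irreducible well generated group with a pseudo reflection of order at least three, that is, every non-real Shephard group. It also covers $G_{12}$ and $G_{22}$, the remaining rank two cases of Marin's conjecture. For all these groups it follows that the monodromy of Chen's connection generically embeds $A_G$ in the group of units of $B_G(\Upsilon)$.

Krammer's proof uses explicit monodromy matrices. We avoid them by placing the LK connection in a family $\Omega_k(\mu,\lambda)$, $k\in\Z$. In this family the basis vector attached to a hyperplane is replaced by the $k$-th tensor power of its defining form.

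\medskip
\noindent{\bf Theorem 3.1.} {\it For every $G$ the connections $\Omega_k(\mu,\lambda)$ are flat. There is an equivariant horizontal map from $\Omega_k(\mu,\lambda)$ to $\Omega_{k+1}(\mu,\lambda+1)$, and it is invertible on a dense open set of parameters.}
\medskip

A braid that acts trivially for $k=0$ and all parameters therefore acts trivially for every $k$. At $k=1$ we find the reflection representation of the Hecke algebra. At $k=2$ we find deformations of its symmetric square. For the groups displayed in Theorem 4.1, some of these deformations come from Krammer's representation.

Several ideas are borrowed. Marin treated odd dihedral groups by specializing to a Hecke algebra representation [17]. Our shift operator is modelled on the contiguity relation for systems in Okubo form, which underlies middle convolution [6]. The connection in Section 4.2 is of cyclotomic KZ type in the sense of Enriquez [8]. The expansion of Krammer's representation at a root of unity and the embedding used for $G_{26}$ are taken from Marin [18].

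The theorem falls short of the central open problem in the subject, which is the linearity of the braid groups of $G(e,e,n)$ and of the remaining exceptional groups (see [17], [19]). The braid groups in Theorem 4.1 were already known to be linear. What is new is that the uniformly defined representation is faithful on them.

Section 2 collects the known results we use. Section 3 constructs the shift operator, and Section 4 proves faithfulness.

\section{Preliminaries}

\subsection{Pseudo reflection groups and flat connections}

Let $G\subset GL(V)$ be a finite pseudo reflection group, $R$ its set of pseudo reflections, and $\mathcal A$ its set of reflection hyperplanes. For $H\in\mathcal A$ let $G_H$ be its pointwise stabilizer. Choose $f_H\in V^*$ with kernel $H$ and put $\omega_H=d\log f_H$. Let $M_G$ be the complement of the hyperplanes, $P_G=\pi_1(M_G)$ and $A_G=\pi_1(M_G/G)$.

For the groups in Theorem 4.1 the center of $A_G$ is infinite cyclic. It is generated by the class $\beta$ of the path $u\mapsto e^{2\pi iu/|Z(G)|}z$, $0\leq u\leq1$ [3, Theorem 2.24].

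Let $E$ be a finite dimensional $G$-module. We consider connections $\Omega=\sum_Ht_H\omega_H$ on $M_G\times E$ with $t_{wH}=wt_Hw^{-1}$. Horizontal sections are the solutions of $dF=\Omega F$. Flatness means $\Omega\wedge\Omega=0$. By [12] it is equivalent to
\begin{equation}\label{flat}
\Big[t_H,\sum_{K\supset L}t_K\Big]=0
\end{equation}
for all codimension two edges $L$ and all $H\supset L$.

A flat connection has a monodromy representation of $A_G$. In a family of flat connections depending linearly on parameters, the monodromy is an entire function of the parameters. Its Taylor series is the formal monodromy. Adding scalars to the residues $t_H$ equivariantly multiplies the monodromy by a character.

We need the following equivariant form of Kohno's theorem.

\begin{lem}\label{kohno}
Let $\rho:A_G\to GL_N(\C[[h]])$ be a representation whose reduction modulo $h$ is a $G$-module $E$. Then $\rho$ is isomorphic to the formal monodromy of a flat equivariant connection with $t_H\in h\,{\rm End}(E)[[h]]$. If a generator of monodromy $\sigma$ around $H$ has image $s\in G$, then $\rho(\sigma)$ is conjugate to $s\exp(\pm2\pi i\,t_H/|G_H|)$, where the sign depends only on conventions.
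\end{lem}

\begin{proof}
Let $\widehat U$ be the graded completion of the algebra generated by symbols $t_H$ subject to (\ref{flat}). Let $I$ be the augmentation ideal of $\C P_G$. Kohno's theorem [12] says that the universal monodromy identifies the $I$-adic completion of $\C P_G$ with $\widehat U$. It therefore identifies the $I$-adic completion of $\C A_G$ with $\widehat U\rtimes G$. Indeed, lifts of the elements of $G$, and their images, are bases of the two algebras over these subalgebras.

Since $\rho(I)\equiv0$ modulo $h$, the representation $\rho$ extends to the completion and gives a representation of $\widehat U\rtimes G$. As $G$ is finite, we may conjugate so that $G$ acts by constant matrices. The last assertion is the usual formula for local monodromy; see [3], [17].
\end{proof}

Let $\mu:R\to\C$ be constant on conjugacy classes, and put
$$a_H=\sum_{s\in G_H\setminus\{1\}}\mu_ss,\qquad A=A_\mu=\sum_{H\in\mathcal A}a_H\omega_H,\qquad C=\sum_{s\in R}\mu_ss .$$
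The Cherednik type connection $A$ is flat on every $G$-module, and its monodromy factors through the Hecke algebra [3]. The element $C$ is central in $\C G$. On an irreducible module $U$ it acts by a scalar $c_U(\mu)$ that is linear in $\mu$.

\subsection{Lawrence--Krammer representations}

Let $V_G$ be the permutation module with basis $v_H$, $H\in\mathcal A$. Choose constants $m_H$ depending only on the orbit of $H$. Set
$$p_H(v_H)=m_Hv_H,\qquad p_H(v_K)=\Big(\sum_{s\in R,\ sK=H}\mu_s\Big)v_H\quad (K\neq H).$$

\begin{defi}[{[4]}]
The generalized LK representation of $A_G$ is the monodromy of $\Omega_{LK}=\sum_H(a_H-p_H)\omega_H$ on $V_G$.
\end{defi}

We have absorbed the overall factor $\kappa$ of [4] into $\mu$ and $m$. The connection is a direct sum over the $G$-orbits in $\mathcal A$.

Let $B_n$ be the classical braid group. We use the following known results.

\begin{itemize}
\item[(K1)] Krammer's representation of $B_n$ over $\Z[q^{\pm1},t^{\pm1}]$ is faithful [2], [14]. The standard generators satisfy $(\sigma-1)(\sigma+q)(\sigma-tq^2)=0$. At $t=1$ it becomes, over $\mathbb Q(q)$, the symmetric square of the reduced Burau representation [13]. The latter is normalized so that the nontrivial eigenvalue of a generator is $-q$.

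\item[(K2)] Consider the connection $\sum_{i<j}t_{ij}\,d\log(y_i-y_j)$ on the space with basis $v_{ij}=v_{ji}$, where for distinct indices
$$t_{ij}v_{ij}=\tau v_{ij},\qquad t_{ij}v_{ik}=\kappa(v_{jk}-v_{ij}),\qquad t_{ij}v_{kl}=\kappa v_{kl}.$$
Its monodromy is faithful for generic $(\kappa,\tau)$ [16], [17].

\item[(K3)] The braid groups of $G_{25}$ and $G_{32}$ are $B_4$ and $B_5$, and these reflection groups are the quotients by $\sigma_i^3=1$. The braid group of $G_{26}$ is
$$\langle s,t,u\mid stst=tsts,\ tut=utu,\ su=us\rangle,$$
where $s,t,u$ are generators of monodromy whose images have orders $2,3,3$ [3]. The assignment
$$\iota:(s,t,u)\mapsto((\sigma_2\sigma_3)^3,\sigma_1,\sigma_2)$$
embeds this group in $B_4$ and induces a surjection $G_{26}\to G_{25}$ [18, Section 3].
\end{itemize}

\section{A shift operator for the LK connection}

In this section $G$ is arbitrary. Fix an orbit $\Or\subset\mathcal A$. For $k\in\Z$ define the $G$-module
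$$E_k=\bigoplus_{H\in\Or}(\C f_H)^{\otimes k}.$$
Let $P_H$ be the projection onto the summand indexed by $H$, and let $\Pi=\sum_{H\in\Or}P_H\omega_H$. The $P_H$ commute, so $\Pi\wedge\Pi=0$.

\begin{defi}
For $\lambda\in\C$, let $\Omega_k(\mu,\lambda)$ be the connection $A-\Pi\,(C+\lambda)$ on $M_G\times E_k$.
\end{defi}

On $E_0$ we have $p_H=P_H(C+\lambda)$ with $\lambda=m_H-\sum_{sH=H}\mu_s$. Thus $\Omega_0(\mu,\lambda)$ is the summand of $\Omega_{LK}$ belonging to $\Or$, after an invertible linear change of parameters.

For $z\in V$ define
$$\Lambda(z):E_{k+1}\to E_k,\qquad f_H^{\otimes(k+1)}\mapsto f_H(z)\,f_H^{\otimes k}.$$
This map does not depend on the choice of the $f_H$. It is linear in $z$, invertible for $z\in M_G$, and satisfies
$$\Lambda(wz)=w\Lambda(z)w^{-1},\qquad d\Lambda=\Lambda\Pi=\Pi\Lambda .$$

\begin{lem}\label{key}
We have $\Lambda A-A\Lambda=d\Lambda\,C-C\,d\Lambda$.
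\end{lem}

\begin{proof}
Let $s\in G_K\setminus\{1\}$ with $K\in\mathcal A$. There is $y_s\in V$ such that $z-sz=f_K(z)y_s$ for all $z$. Hence
$$\Lambda(z)s-s\Lambda(z)=\Lambda(z-sz)s=f_K(z)\,\Lambda(y_s)s .$$
Multiplying the right side by $\omega_K=df_K/f_K$ has the same effect as applying $d$. So $(\Lambda s-s\Lambda)\omega_K=d\Lambda\,s-s\,d\Lambda$. Multiply by $\mu_s$ and sum over $R$.
\end{proof}

\begin{thm}\label{shift}
Each $\Omega_k(\mu,\lambda)$ is flat. The $G$-equivariant bundle map
$$\Lambda(z)^{-1}(C+\lambda):E_k\to E_{k+1}$$
takes horizontal sections of $\Omega_k(\mu,\lambda)$ to horizontal sections of $\Omega_{k+1}(\mu,\lambda+1)$. It is invertible unless $-\lambda$ is an eigenvalue of $C$ on $E_k$.
\end{thm}

\begin{proof}
We have $A\wedge A=0$ and $\Pi\wedge\Pi=0$, and $C$ commutes with $A$. Therefore
$$\Omega_k\wedge\Omega_k=-(A\wedge\Pi+\Pi\wedge A-\Pi\wedge C\Pi)(C+\lambda).$$
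Applying $d$ to Lemma \ref{key} gives $d\Lambda\wedge A+A\wedge d\Lambda=0$. Using the lemma again, together with $d\Lambda\wedge\Pi=0$, we get
\begin{align*}
\Lambda(\Pi\wedge A+A\wedge\Pi)
&=d\Lambda\wedge A+(A\Lambda+d\Lambda\,C-C\,d\Lambda)\wedge\Pi\\
&=d\Lambda\wedge C\Pi=\Lambda\,\Pi\wedge C\Pi .
\end{align*}
Since $\Lambda$ is invertible, the connection is flat.

Now let $F$ be horizontal for $\Omega_k(\mu,\lambda)$, and define $F'$ by $\Lambda F'=(C+\lambda)F$. Then
\begin{align*}
d\Lambda\,F'+\Lambda\,dF'
&=(A-(C+\lambda)\Pi)\Lambda F'\\
&=(A\Lambda-C\,d\Lambda-\lambda\,d\Lambda)F'\\
&=(\Lambda A-d\Lambda\,(C+\lambda))F',
\end{align*}
where the last step is Lemma \ref{key}. Hence $dF'=(A-\Pi(C+\lambda+1))F'$.
\end{proof}

\begin{defi}
Let $N_\Or\subset A_G$ be the subgroup of elements whose monodromy for $\Omega_0(\mu,\lambda)$ is trivial for all $(\mu,\lambda)$.
\end{defi}

If $g\notin N_\Or$, the parameters at which $g$ acts trivially form a proper analytic subset. Since $A_G$ is countable, $N_\Or$ is the kernel of the monodromy for generic parameters.

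\begin{prop}\label{tool}
Let $g\in N_\Or$.
\begin{itemize}
\item[(1)] The monodromy of $g$ for $\Omega_k(\mu,\lambda)$ is trivial for all $k,\mu,\lambda$.
\item[(2)] If a $G$-module $U$ is a quotient of some $E_k$, then the monodromy of $g$ for $A_\mu$ on $U$ is trivial for all $\mu$.
\item[(3)] If $g$ is a power of $\beta$, then $g=1$.
\end{itemize}
\end{prop}

\begin{proof}
By Theorem \ref{shift}, assertion (1) holds for each $k$ on a dense set of parameters. It then holds everywhere by continuity.

For (2), complete reducibility lets us assume that $U$ is an irreducible submodule of $E_k$. Take $\lambda=-c_U(\mu)$. Then $C+\lambda$ kills $U$, so $\Omega_k(\mu,\lambda)$ restricts to $A_\mu$ on $U$. Now apply (1).

For (3), the residues of $\Omega_0(\mu,\lambda)$ add up to $C-(C+\lambda)=-\lambda$. Hence the loop $\beta^{|Z(G)|}$ acts by $e^{\pm2\pi i\lambda}$, which has infinite order for irrational $\lambda$.
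\end{proof}

\section{Faithfulness}

\begin{thm}\label{main}
Let $G$ be irreducible of rank two, or one of $G(r,1,n)$ with $r\geq3$, $G_{25}$, $G_{26}$, $G_{32}$. Then $N_\Or=1$ for some orbit $\Or$. In particular, the generalized LK representation is faithful for generic parameters.
\end{thm}

By Proposition \ref{tool}(3), it is enough to find an orbit for which $N_\Or$ is central. In rank one there is nothing more to prove. We treat the other groups in turn.

\subsection{Low rank cases}

Let $G$ be irreducible of rank two and let $\Or$ be any orbit. The natural map $E_1\to V^*$ is onto, by irreducibility. So Proposition \ref{tool}(2) and the next lemma prove Theorem \ref{main} in this case. The lemma is a form of the classical uniformization by the hypergeometric equation.

\begin{lem}
For some $\mu$, the projective monodromy of $A_\mu$ on $V^*$ has kernel $\langle\beta\rangle$.
\end{lem}

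\begin{proof}
The image $\bar G$ of $G$ in $PGL(V)$ is finite and not cyclic. It has three exceptional orbits on $\mathbb P(V)$, with stabilizers of orders $p_1,p_2,p_3$. The reflection hyperplanes are exceptional points. Let $J\neq\emptyset$ index the orbits that they form. Then $A_G/\langle\beta\rangle$ is the orbifold fundamental group of $\mathbb P(M_G)/\bar G$, namely
$$\Delta=\langle x_1,x_2,x_3\mid x_1x_2x_3=1,\ x_j^{p_j}=1\ (j\notin J)\rangle .$$
Its signature cannot be $(2,2,\infty)$, for then $G$ would have only two hyperplanes and would be reducible. So $\Delta$ is a hyperbolic triangle group. It has a faithful irreducible representation in $PSL_2(\mathbb R)$ in which $x_j$ is a rotation through $\pm2\pi/p_j$ for $j\notin J$.

Since $C$ is scalar on $V^*$, the projectivization of $A_\mu$ descends to $\mathbb P(M_G)$ and gives a homomorphism $\Delta\to PSL_2(\C)$. The parameter space is simply connected. We can therefore lift the images of the $x_j$ to matrices $X_j(\mu)\in SL_2(\C)$, analytic in $\mu$, with $X_1X_2X_3=1$.

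For $j\notin J$, the local monodromy is the action of a generator of the stabilizer on the fiber. Thus ${\rm tr}\,X_j=\pm2\cos(\pi/p_j)$, independently of $\mu$. For $j\in J$, let $H$ be in the $j$-th orbit and let $\tau_j$ be the difference of the two eigenvalues of $a_H$ on $V^*$. The local monodromy combines the stabilizer action with transport through $1/p_j$ of a turn around $H$. Hence
$${\rm tr}\,X_j=\pm2\cos\big(\pi(1\pm\tau_j)/p_j\big),$$
with signs independent of $\mu$. The $\tau_j$ are nonzero linear forms in disjoint sets of parameters. So the traces with $j\in J$ can be prescribed arbitrarily and independently.

Lift the generators of the faithful representation to $SL_2(\C)$, with product $1$. Change their signs so that the traces for $j\notin J$ agree with those of the $X_j$, compensating at an index in $J$. Then choose $\mu$ so that the remaining traces agree. An irreducible pair in $SL_2(\C)$ is determined up to conjugacy by the traces of its two members and of their product. So the two projective representations are conjugate.
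\end{proof}

\subsection{The cyclotomic $G(r,1,n)$ cases}

Let $r\geq3$, $n\geq3$ and $\zeta=e^{2\pi i/r}$. We write $z=(z_1,\dots,z_n)$ for a point of the base $M_G$. We write $x_1,\dots,x_n$ for the coordinate forms when they are regarded as vectors of $V^*$. Let $\Or$ be the orbit of the hyperplanes $z_i=\zeta^az_j$. Put
$$S={\rm Sym}^2V^*,\qquad \partial_i=\partial/\partial x_i,\qquad \theta_i=x_i\partial_i .$$
The equivariant map $Q:E_2\to S$, $f^{\otimes2}\mapsto f^2$, is onto because $r\geq3$.

Fix arbitrary $\kappa,b\in\C$ and define
\begin{gather*}
T_{ij}=\kappa-\kappa(x_i-x_j)(\partial_i-\partial_j)+b(x_i-x_j)^2\partial_i\partial_j,\\
c(\theta)=\kappa-2\kappa\theta-b\theta(\theta-1).
\end{gather*}

\begin{lem}\label{quot}
There are $\mu,\lambda$ for which $\Omega_2(\mu,\lambda)$ descends through $Q$ to a connection $\Omega_S$ on $S$ with the following residues. Along $z_i=z_j$ the residue is $T_{ij}$. Along $z_i=0$ it is $r\,c(\theta_i)+(r-1)\theta_i$ plus a scalar.
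\end{lem}

\begin{proof}
Give the value $\kappa$ to $\mu$ on the reflections in the hyperplanes of $\Or$. For $0\neq a\in\Z/r$, give it the value $\zeta^{-a}\eta_a$ on the pseudo reflections $x_i\mapsto\zeta^ax_i$. The numbers $\eta_a$ are still to be chosen.

Let $H$ be the hyperplane $z_1=z_2$ and put $u_{ij}^a=(x_i-\zeta^ax_j)^{\otimes2}$. Define a linear form $\ell$ on $E_2$ by
$$P_H(C+\lambda)u=\ell(u)\,u_{12}^0 .$$
No pseudo reflection sends a hyperplane with both indices at least $3$ to $H$. If exactly one index is at least $3$, exactly one pseudo reflection does so. Thus
$$\ell(u_{jk}^a)=0,\qquad \ell(u_{1j}^a)=\ell(u_{2j}^a)=\kappa\qquad (j,k\geq3).$$
For $a\neq0$, the following pseudo reflections send $u_{12}^a$ to a multiple of $u_{12}^0$:
\begin{itemize}
\item $x_2\mapsto\zeta^{-a}x_2$, with multiple $1$;
\item $x_1\mapsto\zeta^ax_1$, with multiple $\zeta^{2a}$;
\item the exchanges $x_1\leftrightarrow\zeta^px_2$ with $2p=a$, each with multiple $\zeta^a$.
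\end{itemize}
With $N(a)=\#\{p\in\Z/r:2p=a\}$, this gives
$$\ell(u_{12}^a)=\zeta^a(\eta_a+\eta_{-a}+\kappa N(a))\qquad(a\neq0).$$

We want $\ell=\bar\ell\circ Q$, where
$$\bar\ell=\tfrac{\kappa}{2}(\partial_1^2+\partial_2^2)-(\kappa+b)\partial_1\partial_2 .$$
This holds on all $u_{ij}^a$ with $\{i,j\}\neq\{1,2\}$. It holds on $u_{12}^a$, $a\neq0$, exactly when
\begin{equation}\label{eta}
\eta_a+\eta_{-a}=\kappa(\zeta^a+\zeta^{-a})+2(\kappa+b)-\kappa N(a).
\end{equation}
The right side is even in $a$, so these equations can be solved. For any solution we can choose $\lambda$ so that equality also holds on $u_{12}^0$.

The residue along $H$ now descends to $\kappa s_H-(x_1-x_2)^2\bar\ell$, where $s_H$ exchanges $x_1$ and $x_2$. On quadratic polynomials Taylor's formula reads
$$s_H=1-(x_1-x_2)(\partial_1-\partial_2)+\tfrac12(x_1-x_2)^2(\partial_1-\partial_2)^2 .$$
So this residue is $T_{12}$. The other residues for $\Or$ descend by equivariance.

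The residue along $z_i=0$ lies in $\C G$. It descends to $\varphi(\theta_i)$, where
$$\varphi(\theta)=\sum_{a\neq0}\eta_a\zeta^{a(\theta-1)} .$$
Only $\theta=0,1,2$ occur. Put $w_a=\zeta^a+\zeta^{-a}-2$, so that $w_0=0$. Since $r\geq3$, summation over $\Z/r$ gives
$$\sum_a(\zeta^a+\zeta^{-a})w_a=2r,\qquad \sum_aw_a=\sum_aN(a)w_a=-2r .$$
By (\ref{eta}),
$$\varphi(0)-2\varphi(1)+\varphi(2)=\tfrac12\sum_{a\neq0}(\eta_a+\eta_{-a})w_a=-2rb .$$
This is also the second difference of $r\,c(\theta)+(r-1)\theta$. Finally, adding $\epsilon$ to $\eta_1$ and subtracting it from $\eta_{-1}$ preserves (\ref{eta}). It changes $\varphi(2)-\varphi(0)$ by $2\epsilon(\zeta-\zeta^{-1})$. As $\zeta\neq\zeta^{-1}$, we can make the two functions differ by a constant on $\{0,1,2\}$.
\end{proof}

The map $z\mapsto(y_0,y_1,\dots,y_n)=(0,z_1^r,\dots,z_n^r)$ identifies $A_G$ with the subgroup of $B_{n+1}$ whose permutations fix the index $0$.

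\begin{lem}\label{gauge}
Up to a character, the monodromy of $\Omega_S$ is the restriction to $A_G$ of the representation of $B_{n+1}$ in (K2), with $\tau=-3\kappa-2b$.
\end{lem}

\begin{proof}
Consider the translation invariant quadratic forms in $x_0,\dots,x_n$, with basis $v_{ij}=(x_i-x_j)^2$. For distinct indices,
$$T_{ij}v_{ij}=(-3\kappa-2b)v_{ij},\qquad T_{ij}v_{ik}=\kappa(v_{jk}-v_{ij}),\qquad T_{ij}v_{kl}=\kappa v_{kl}.$$
So the $T_{ij}$ are the residues in (K2). Identify this space with $S$ by putting $x_0=0$. Then $\partial_0=-\sum_{j\geq1}\partial_j$. For distinct $i,j\geq1$ set
$$Y_{ij}=\kappa x_i\partial_j+bx_i^2\partial_i\partial_j,\qquad D_{ij}=\kappa-\kappa(\theta_i+\theta_j)-2b\theta_i\theta_j .$$
Expanding the operators gives
$$T_{ij}=D_{ij}+Y_{ij}+Y_{ji},\qquad T_{0i}=c(\theta_i)-\sum_{j\neq i}Y_{ij},$$
where from now on all sums run over positive indices. The pullback of (K2) to $M_G$ is therefore
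$$\Omega'=\sum_{i<j}D_{ij}\,d\log(y_i-y_j)+\sum_{i\neq j}Y_{ij}\,d\log(1-y_j/y_i)+\sum_ir\,c(\theta_i)\,d\log z_i .$$

By equivariance, the residue of $\Omega_S$ along $z_i=\zeta^az_j$ is $D_{ij}+\zeta^{-a}Y_{ij}+\zeta^aY_{ji}$. With $w=z_j/z_i$ we have
$$\sum_{a\in\Z/r}\zeta^{-a}\,d\log(z_i-\zeta^az_j)=-\frac{r\,dw}{1-w^r}=(z_i/z_j)^{r-1}\,d\log(1-y_j/y_i).$$
Let $\Gamma(z)=\prod_iz_i^{(r-1)\theta_i}$. The operator $Y_{ij}$ raises the degree in $x_i$ by one and lowers the degree in $x_j$ by one. Hence $\Gamma Y_{ij}\Gamma^{-1}=(z_i/z_j)^{r-1}Y_{ij}$. By Lemma \ref{quot}, up to scalar residues,
$$\Omega_S=\Gamma\Omega'\Gamma^{-1}+d\Gamma\,\Gamma^{-1}.$$

It remains to check that $\Gamma$ is equivariant. This is clear for permutations. The element $z_i\mapsto\zeta z_i$ acts trivially on the fiber of $\Omega'$ and by $\zeta^{-\theta_i}$ on $S$. It multiplies $\Gamma$ by $\zeta^{(r-1)\theta_i}=\zeta^{-\theta_i}$, as required.
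\end{proof}

Choose $(\kappa,b)$ so that the representation in (K2) is faithful, and let $g\in N_\Or$. By Proposition \ref{tool}(1) and Lemma \ref{quot}, $g$ acts trivially for $\Omega_S$. By Lemma \ref{gauge}, it acts as a scalar in a faithful representation. Hence $g$ is central. This proves Theorem \ref{main} for $G(r,1,n)$.

\subsection{The groups $G_{25}$ and $G_{32}$}

We use a standard fact about an Artin group whose diagram is a path with $l$ nodes and labels $3$ or $4$. An irreducible $l$-dimensional representation in which the generators act as pseudo reflections is determined by their nontrivial eigenvalues. Indeed, the roots form a basis, and the Cartan entries between nonadjacent nodes vanish. Both entries along each edge are nonzero, by irreducibility. The braid relation then determines their product, and rescaling the roots removes the remaining freedom.

Let $G=G_{25}$ or $G_{32}$, so that $A_G=B_n$ with $n=4$ or $5$. There is one orbit $\Or$. The Burau representation of $B_n$ is irreducible at a primitive sixth root of unity. By the fact above, $V^*$ is the Burau representation at one such root $q_0$.

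The map $E_2\to S={\rm Sym}^2V^*$ is onto. To see this, let $f_i$ be the root of the $i$-th generator $s_i$. For $i\leq j$, the form $s_j\cdots s_{i+1}f_i$ is a combination of $f_i,\dots,f_j$ with all coefficients nonzero. By induction on $j-i$, the span of the squares of these forms contains every $f_if_j$.

Let $\rho$ be Krammer's representation with
\begin{equation}\label{spec}
q=q_0e^h,\qquad t=e^{\sqrt2\,h}.
\end{equation}
These series are algebraically independent, so $\rho$ is faithful. Modulo $h$, the three roots $1,-q,tq^2$ in (K1) become the three cube roots of unity. So the reduction of $\rho$ factors through $G$. By (K1) it has the character of $S$, and hence it is isomorphic to $S$.

Apply Lemma \ref{kohno}. The residue $t_H$ commutes with $s\in G_H$, and $s\exp(\pm2\pi i\,t_H/3)$ satisfies the cubic relation of (K1). On an eigenspace of $s$, two of the three factors in that relation are invertible. The third factor must vanish, so $t_H$ is scalar on each eigenspace. Thus $t_H$ is a combination of $1,s,s^2$. By equivariance, the connection is $A_\mu$ plus scalar residues, for some $\mu$ with values in $h\C[[h]]$.

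Let $g\in N_\Or$. By Proposition \ref{tool}(2), its monodromy for $A_\mu$ on $S$ is trivial for all complex $\mu$. Taking Taylor series, the same holds for formal $\mu$. So $\rho(g)$ is a scalar and $g$ is central. This proves Theorem \ref{main} for $G_{25}$ and $G_{32}$.

\subsection{The group $G_{26}$}

The group $G=G_{26}$ is generated by $G(3,1,3)$ and a pseudo reflection of order three with defining form $x_1+x_2+x_3$ [15]. It has two orbits of hyperplanes. One contains both $z_1=0$ and $z_1+z_2+z_3=0$. The other, which we call $\Or$, consists of the nine hyperplanes $z_i=\zeta^az_j$, where $\zeta=e^{2\pi i/3}$. The reflections in these nine have order two, and no two of them commute.

Let $S={\rm Sym}^2V^*$. For $H\in\Or$ let $\pi_H$ be the orthogonal projection of $S$ onto $\C f_H^2$, and put $\Theta=\sum_{H\in\Or}\pi_H\omega_H$.

\begin{lem}\label{form}
The stabilizer of $H\in\Or$ splits $S$ into irreducible summands of dimensions $1,2,3$, the first being $\C f_H^2$. Moreover, there are $\mu$ and $\xi$ with values in $h\C[[h]]$ such that $A_\mu+\xi\Theta$ is flat on $S$, and its monodromy is a faithful representation multiplied by a character.
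\end{lem}

\begin{proof}
Let $\bar\sigma_i$ be the Burau matrices of $B_4$ at a primitive sixth root of unity $q_0$. The subgroup $\langle\bar\sigma_2,\bar\sigma_3\rangle$ is $G_4$. It fixes a line and acts irreducibly on a complementary plane. On this plane $(\bar\sigma_2\bar\sigma_3)^3$ is $q_0^3=-1$. So
$$(s,t,u)\mapsto(-(\bar\sigma_2\bar\sigma_3)^3,\bar\sigma_1,\bar\sigma_2)$$
is a representation by pseudo reflections. It is irreducible, by the surjectivity in (K3). By the fact recalled in Section 4.3, it is $V^*$ for a suitable choice of $q_0$.

Let $H$ be the hyperplane of $s$. By the same surjectivity, the centralizer of $s$ in $G$ contains each element of this $G_4$ up to sign. Signs act trivially on $S$. The symmetric square of the reflection representation of $G_4$ is irreducible. This gives the first assertion.

Let $\rho$ be Krammer's representation of $B_4$ with parameters (\ref{spec}). Then $\rho\circ\iota$ is faithful and reduces to $S$ modulo $h$. Apply Lemma \ref{kohno} to it. As in Section 4.3, the residue at a hyperplane with $|G_H|=3$ is a combination of the elements of $G_H$. For $H\in\Or$, the residue is scalar on each of the three summands above, by Schur's lemma. The reflection $s_H$ acts on them by $1,-1,1$. So the residue is a combination of $1$, $s_H$ and $\pi_H$. Removing the scalar terms gives the second assertion.
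\end{proof}

\begin{lem}\label{curv}
There is a nonzero linear form $\xi_0(\mu)$ with the following properties.
\begin{itemize}
\item[(1)] For each $\mu$ there is $\lambda$ such that $A_\mu+\xi_0(\mu)\Theta$ is a quotient of $\Omega_2(\mu,\lambda)$.
\item[(2)] The connection $A_\mu+\xi\Theta$ is flat only if $\xi=0$ or $\xi=\xi_0(\mu)$. This also holds for parameters in $h\C[[h]]$.
\end{itemize}
\end{lem}

\begin{proof}
Under $G(3,1,3)$, the module $S$ is the sum of two nonisomorphic irreducibles, spanned by the $x_i^2$ and by the $x_ix_j$. The first is not stable under $G$, so $S$ is irreducible under $G$.

Let $K$ be the three-dimensional kernel of the surjection $Q:E_2\to S$. For each pair $i<j$, the span of the three vectors $u_{ij}^a$ carries the diagonal characters of $x_i^2$, $x_ix_j$ and $x_j^2$. Hence $K$ carries the three distinct characters of $x_1^2,x_2^2,x_3^2$. These are permuted transitively, so $K$ is irreducible.

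Take $\lambda=-c_K(\mu)$. Then $\Omega_2(\mu,\lambda)$ preserves $K$. Let $J:S\to E_2$ be the equivariant section of $Q$. The residue of the quotient connection at $H\in\Or$ is
$$a_H+(c_K(\mu)-c_S(\mu))\,QP_HJ .$$
The operator $QP_HJ$ has image in $\C f_H^2$ and commutes with the stabilizer of $H$. By Lemma \ref{form} it is a multiple of $\pi_H$. The nine operators are conjugate and add up to the identity of $S$, so the multiple is $6/9$. This proves (1) with $\xi_0=\frac23(c_K-c_S)$.

A reflection of order two has trace $2$ on $S$ and trace $1$ on $E_2$, hence trace $-1$ on $K$. Its parameter therefore has coefficient $3$ in $c_S$ and $-3$ in $c_K$. So $\xi_0\neq0$.

The exterior square of $A_\mu+\xi\Theta$ is
$$\xi(A_\mu\wedge\Theta+\Theta\wedge A_\mu)+\xi^2\,\Theta\wedge\Theta .$$
By (1) it vanishes identically in $\mu$ when $\xi=\xi_0(\mu)$. Dividing by the nonzero polynomial $\xi_0$ gives
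$$A_\mu\wedge\Theta+\Theta\wedge A_\mu=-\xi_0(\mu)\,\Theta\wedge\Theta .$$
So the exterior square equals $\xi(\xi-\xi_0(\mu))\,\Theta\wedge\Theta$.

It remains to see that $\Theta\wedge\Theta\neq0$. The hyperplanes of $\Or$ containing the edge $z_1=z_2=z_3$ have forms $f_1=x_1-x_2$, $f_2=x_2-x_3$ and $f_3=x_3-x_1$. Their projections satisfy $(\pi_2+\pi_3)f_1^2=\frac14(f_2^2+f_3^2)$, which is not a multiple of $f_1^2$. So $\Theta$ violates (\ref{flat}).
\end{proof}

Let $g\in N_\Or$. Its monodromy on $S$ is trivial for $A_\mu$, by Proposition \ref{tool}(2). It is also trivial for $A_\mu+\xi_0(\mu)\Theta$, by Proposition \ref{tool}(1) and Lemma \ref{curv}(1). Both statements hold for all complex $\mu$, and so for formal $\mu$. By Lemma \ref{curv}(2), the connection of Lemma \ref{form} has one of these two forms. Hence $g$ acts as a scalar in a faithful representation and is central. This completes the proof of Theorem \ref{main}. \qed

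\begin{rem}
For every irreducible $G$, Proposition \ref{tool}(2) with $k=1$ shows that the generic kernel of the LK representation lies in the kernel of the reflection representation of the Hecke algebra. For $G_{25}$, this gives a second proof from the recent theorem of Bharathram, Birman and Brendle [1] that the Burau representation of $B_4$ is faithful. That theorem is not used above. For faithful Burau-like representations in rank two, see also Gobet [9]. For middle convolution of braid group representations, see [10], [11].
\end{rem}

\begin{rem}
Among irreducible groups with a pseudo reflection of order at least three, the only ones not treated here are $G(de,e,n)$ with $d\geq3$, $e\geq2$ and $n\geq3$. For them the parameters $\eta_a$ exist only when $e$ divides $a$, so the equations (\ref{eta}) cannot be solved in general. Section 4.2 also uses $r\geq3$ in an essential way and says nothing about the Coxeter groups $G(2,1,n)$.
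\end{rem}

\end{document}
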